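\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Nwk}{\mathrm{2CAT}_{\mathrm{nwk}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\st}[1]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title{Comparing internal bicategories by erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison theorems of Douglas and Henriques, which relate 2-category, dicategory, and bicategory objects to one another, to category objects in 2-categories, and to tricategories. The main tool is an injective operation that erases lifted associators and unitors from a diagram. It turns the axioms of the weaker structure into those of the stricter one.
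\end{abstract}

\maketitle
\tableofcontents

Douglas and Henriques~\cite{DH} defined several kinds of internal three-dimensional category. They showed that the stricter kinds give rise to the weaker ones, and finally to tricategories, by checking the axioms one at a time. The aim of this note is to replace those checks with a few uniform arguments.

Section~\ref{sec-intro} states the results and discusses earlier work. Section~\ref{sec-erasure} introduces erasure and proves four rules for computing with it. Section~\ref{sec-bicat} recalls the internal structures and compares them, and Section~\ref{sec-tricat} passes to tricategories. The Appendix matches our notation with the labels of~\cite{DH}.

\section{Motivation and results}\label{sec-intro}

\subsection{Tight and loose constraints}

Suppose that the 1-cells of a three-dimensional structure are the objects of a category, as with bordisms and their diffeomorphisms. An associator or unitor may then be an isomorphism in that category, or it may be an invertible 2-cell. Using the terminology of~\cite{HS}, we call the first kind \emph{tight} and the second \emph{loose}.

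In a \emph{2-category object} all three constraints are tight. In a \emph{dicategory object} only the associator is tight. In a \emph{bicategory object} all three are loose. Conformal nets, for instance, form a dicategory object~\cite{BDH}, and their tricategory is obtained from the theorem below.

\subsection{Main results}

Let $\Nwk$ be the Gray category of 2-categories, strict 2-functors, pseudonatural transformations, and modifications.

\begin{theorem}[Douglas--Henriques]\label{thm-main}
Let $\cC$ be a 2-category.
\begin{enumerate}
\item[(a)] The cells of a 2-category object in $\cC$ also form a dicategory object.
\item[(b)] The cells of a dicategory object in $\cC$ also form a bicategory object.
\item[(c)] A category object in $\Nwk$ gives a bicategory object in $\CAT$, not necessarily fibrant, whose cells are described in Section~\ref{sec-quintets}.
\item[(d)] If $(C_0,C_1,C_2)$ is a bicategory object in $\CAT$, fibrant or not, then the objects of $C_0$, $C_1$, and $C_2$, together with the globular morphisms of $C_2$, form a tricategory.
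\end{enumerate}
\end{theorem}

These are Propositions 3.7 and 3.8 and Theorems 3.9 and 4.3 of~\cite{DH}, and we prove them in full. That paper also states two stricter variants of (c) as corollaries. They need one further hypothesis, under which we prove them; see Corollary~\ref{cor-strict} and Remark~\ref{rem-hyp}.

\subsection{Method and earlier work}

In~\cite{DH}, parts (a) and (b) have separate proofs. The tight constraints are lifted to 2-cells, thirteen new coherence isomorphisms are written out, and the new axioms are reduced individually to combinations of old ones.

We use the same lifts but compare in the opposite direction. A lifted constraint can be erased from a diagram, and the new data are defined as the unique cells that erase to the old data. Each new axiom then erases to the old axiom of the same name, or holds automatically. One proposition thus gives (a), (b), and both corollaries. In (c) and (d) our constructions are those of~\cite{DH}; there the saving comes from treating the axioms in families.

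The ingredients have a long history. Our thin cells are companions of invertible arrows~\cite{BS,GP}, and our canonical squares are Shulman's comparison isomorphisms between companions~\cite{S}. Erasure is the inverse of a form of the folding of Brown and Mosa~\cite{BM,F}. Douglas and Henriques themselves check the associahedron axiom by comparing its vertices with an identity 2-cell.

The closest other results are those of Garner--Gurski~\cite{GG}, Shulman~\cite{S}, and Hansen--Shulman~\cite{HS}; see also~\cite[\S3]{GGV}. They obtain tricategories or monoidal bicategories from structures whose constraints are all tight, by constructing a higher functor from double categories to bicategories. We need no such functor. Our argument also allows tight and loose constraints together, and it works in any $\cC$. The only outside result we use is the classical coherence theorem of Convention~\ref{conv}.

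\section{Thin cells and erasure}\label{sec-erasure}

\subsection{Whiskered double categories}

Fiber products in $\cC$ are strict. A 2-morphism into a fiber product is a compatible pair of 2-morphisms, as the axioms of~\cite{DH} implicitly require.

We work with generalized elements of objects $C_1$ and $C_2$ of $\cC$. For a test object $U$, the objects of $\Hom(U,C_1)$ are \emph{1-cells} and its morphisms are \emph{arrows}. The objects of $\Hom(U,C_2)$ are \emph{2-cells} and its morphisms are \emph{squares}. Arrows and squares are composed with $\circ$.

An operation on cells means a 1-morphism of $\cC$, so it also acts on arrows and squares. A family of arrows or squares means a 2-morphism of $\cC$, so it is natural in all its arguments. Every construction below is performed once, on the universal element.

The following structure is common to the three notions being compared.

\begin{definition}
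A \emph{whiskered double category} in $\cC$ is given as follows.
\begin{description}
\item[0-data] Objects $C_0,C_1,C_2$ and morphisms $s,t\colon C_2\to C_1$ and $s,t\colon C_1\to C_0$ with $ss=st$ and $ts=tt$. The \emph{boundary} of an arrow or square $\sigma$ is $(s\sigma,t\sigma)$. We call $\sigma$ \emph{globular} if both entries are identities.
\item[1-data] Identity 1-cells $i$, horizontal composites $uv$, identity 2-cells $1_u$, vertical composites $x;y$ (first $x$, then $y$), and whiskers $xv$ and $uy$, all with the usual sources and targets.
\item[2-data] Invertible globular squares: the associativity and unit isomorphisms for vertical composition, the unit and composition isomorphisms for each whisker, and the switch
\[
\sw_{x,y}\colon xv;u'y\to uy;xv' \qquad (x\colon u\Rightarrow u',\ y\colon v\Rightarrow v').
\]
\item[3-axioms] The pair $(C_1,C_2)$ is a pseudo double category, and each whisker is pseudofunctorial in its 2-cell. The switch satisfies $\sw_{1,y}=\id$ and $\sw_{x_1;x_2,\,y}=(\sw_{x_1,y};x_2v')\circ(x_1v;\sw_{x_2,y})$, and likewise in $y$.
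\end{description}
It is \emph{fibrant} if $C_0$ and $C_1$ are groupoid objects and the maps $C_1\to C_0\times C_0$ and $C_2\to C_1\times_{C_0\times C_0}C_1$ are fibrations. This last condition says that invertible 2-morphisms have invertible lifts with prescribed target.
\end{definition}

\begin{convention}\label{conv}
The coherence theorem says that, in a bicategory, any two composites of associativity and unit isomorphisms between the same formal expressions are equal~\cite{MLP}. The same holds when the unit and composition isomorphisms of a pseudofunctor are also allowed~\cite[Theorem~5.24]{MP}.

Applied to nested whiskers from the inside out, this identifies each formal expression with a string of whiskered 2-cells. The identifications are natural for all squares. We conjugate by them, and so write as if all the 2-data except the switch were identities. The two switch axioms above are already written this way. A cell appearing in a formula for a square stands for its identity morphism.
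\end{convention}

Our computations use only the following, where $F$ is any iterated whisker:
\begin{equation}\label{eq-basic}
\begin{gathered}
(\sigma;\sigma')\circ(\beta;\beta')=(\sigma\circ\beta);(\sigma'\circ\beta'),\\
1_{s\sigma};\sigma=\sigma=\sigma;1_{t\sigma},\qquad
F(\sigma;\sigma')=F\sigma;F\sigma',\qquad F1_\chi=1_{F\chi}.
\end{gathered}
\end{equation}

\subsection{Thin cells}

\begin{definition}
A \emph{thin cell} is a 2-cell $T\colon u\Rightarrow u'$ equipped with an invertible square $\tau_T\colon T\to 1_{u'}$ such that $t\tau_T=\id$. Its \emph{value} is the invertible globular arrow $|T|=s\tau_T\colon u\to u'$. A \emph{collapse} of $T$ is a square $1_\chi\circ\tau_T$, where $\chi$ is an invertible globular arrow out of $u'$.
\end{definition}

A collapse is determined by either side of its boundary, and that side may be any invertible globular arrow with the right domain. Identity 2-cells are thin. By~\eqref{eq-basic}, so are whiskers and composites of thin cells. The collapses of $FT$ include the squares $F\kappa$, and those of $T;T'$ are the squares $\kappa;\kappa'$, for collapses $\kappa$ of $T$ and $\kappa'$ of $T'$. In particular $|FT|=F|T|$ and $|T;T'|=|T'|\circ|T|$.

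When $|T|=|T'|$, we call $\tau_{T'}^{-1}\circ\tau_T\colon T\to T'$ the \emph{canonical} square. It is the only globular square that, by precomposition, takes collapses to collapses. Hence canonical squares are closed under inverses, whiskers, and both compositions, and parallel canonical squares are equal.

A 2-cell $x$ is \emph{invertible} if there are a 2-cell $y$ and invertible globular squares $x;y\to1$ and $y;x\to1$ that satisfy the two triangle identities.

\begin{lemma}\label{lem-lift}
In a fibrant whiskered double category, every globular arrow is the value of a thin cell, and every thin cell is invertible.
\end{lemma}

\begin{proof}
Given $\varphi\colon u\to u'$, lift $(\varphi,\id)$ to an invertible square with target $1_{u'}$. Given $T$, choose a thin cell $T'$ of value $|T|^{-1}$ and take the canonical squares $T;T'\to1$ and $T';T\to1$. Each triangle identity equates parallel canonical squares.
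\end{proof}

\subsection{Erasure}

\begin{definition}
A \emph{padded cell} is a string $P=T;Y;T'$ with $T$ and $T'$ thin, possibly identities. The 2-cell $Y$ is its \emph{core}. Put
\[
\eps_P=\kappa;Y;\kappa'\colon P\to Y,
\]
where $\kappa$ and $\kappa'$ are the collapses of $T$ and $T'$ that are the identity on the side meeting $Y$. The \emph{erasure} of a globular square $\beta\colon P\to Q$ between padded cells is
\[
\ol\beta=\eps_Q\circ\beta\circ\eps_P^{-1}.
\]
\end{definition}

Erasure is a bijection from the globular squares $P\to Q$ to the squares between the cores with a certain fixed boundary. For example, the globular squares $Y;T'\to T;Z$ correspond to the squares $Y\to Z$ with boundary $(|T|,|T'|)$.

\begin{lemma}\label{lem-rules}
Let $\beta$ and $\gamma$ be globular squares between padded cells, and let $S,S',T$ be thin.
\begin{enumerate}
\item We have $\ol{\gamma\circ\beta}=\ol\gamma\circ\ol\beta$, and $\ol{F\beta}=F\ol\beta$ for every whisker $F$.
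\item We have $\ol{S;\beta;S'}=\ol\beta$. A canonical square applied inside the padding erases to the identity.
\item If $\beta\colon Y;T\to S;Y'$ and $\gamma\colon Z;S'\to T;Z'$, then the pasting
\[
(\beta;Z')\circ(Y;\gamma)\colon Y;Z;S'\to S;Y';Z'
\]
erases to $\ol\beta;\ol\gamma$. In particular, if $\beta\colon Y\to S;Y'$, then $\beta;Z$ erases to $\ol\beta;Z$.
\item Let $F$ and $G$ be iterated whiskers and let $\theta[u]\colon Fu\Rightarrow Gu$ be an operation. Suppose that $\theta_x\colon Fx;\theta[u']\to\theta[u];Gx$ is a family of globular squares with $\theta_1=\id$. Then $\theta_T$, with cores $\theta[u']$ and $\theta[u]$, erases to $\theta[\,|T|\,]^{-1}$. If the cells $\theta[u]$ are thin, naturally in $u$, then $\theta_T$ is canonical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first formula is immediate. The second holds because $\eps_{FP}=F\eps_P$.

(2) Let $\beta\colon P\to Q$. Let $\kappa$ and $\kappa'$ be the collapses of $S$ and $S'$ that are the identity on the side meeting $P$. By~\eqref{eq-basic} we have $\eps_{S;P;S'}=\eps_P\circ(\kappa;P;\kappa')$, and similarly for $Q$. Since $\beta$ is globular,
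\[
(\kappa;Q;\kappa')\circ(S;\beta;S')=\kappa;\beta;\kappa'=\beta\circ(\kappa;P;\kappa').
\]
This proves the formula. The second claim holds because canonical squares preserve collapses.

(3) Let $\kappa$ be the collapse of $T$ with $s\kappa=\id$, so that $\tau_T=1_{|T|}\circ\kappa$. Since $t\ol\beta=|T|$,
\[
\eps_{S;Y'}\circ\beta=\ol\beta\circ(Y;\kappa)=\ol\beta;\tau_T.
\]
Also $(\tau_T;Z')\circ\gamma=\ol\gamma\circ\eps_{Z;S'}$. Therefore
\[
(\eps_{S;Y'};Z')\circ(\beta;Z')\circ(Y;\gamma)
=(\ol\beta;\tau_T;Z')\circ(Y;\gamma)
=(\ol\beta;\ol\gamma)\circ(Y;\eps_{Z;S'}),
\]
as required. For the special case take $T$, $S'$, and $\gamma$ to be identities.

(4) Put $\varphi=|T|$ and $\kappa=1_{\varphi^{-1}}\circ\tau_T\colon T\to1_u$. Naturality of $\theta_x$ with respect to $\kappa$, together with $\theta_1=\id$, gives
\[
(\theta[u];G\kappa)\circ\theta_T=F\kappa;\theta[\varphi^{-1}]=\theta[\varphi]^{-1}\circ(F\tau_T;\theta[u']).
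\]
This is the first claim. If $\theta$ is naturally thin, then $\tau_{\theta[u']}\circ\theta[\varphi]=1_{G\varphi}\circ\tau_{\theta[u]}$, so $\theta[\varphi]$ preserves collapses. By~\eqref{eq-basic}, so does $\eps_P$ whenever the core of $P$ is thin. Hence $\theta_T$ preserves collapses and is canonical.
\end{proof}

Rule (4) applies to the switch in either variable. It shows that $\sw_{x,T}$ erases to $x|T|$ and that $\sw_{T,x}^{-1}$ erases to $|T|x$.

\section{Internal bicategories}\label{sec-bicat}

\subsection{The three definitions}\label{sec-defs}

We restate Definitions 3.1, 3.3, and 3.4 of~\cite{DH} together. The \emph{constraints} are
\[
a\colon (uv)w\to u(vw),\qquad l\colon iu\to u,\qquad r\colon ui\to u.
\]
Write $c\colon F\to G$ for any of them. A \emph{layer} $x$ is a list of arguments in which one entry is a 2-cell and the others are 1-cells. Whiskering gives 2-cells $Fx$ and $Gx$. Unprimed symbols are evaluated at the source of the layer, and primed symbols at its target.

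A \emph{loose} constraint is an invertible 2-cell $c$ with invertible globular squares
\[
c_x\colon Fx;c'\to c;Gx.
\]
A \emph{tight} constraint is an invertible globular arrow $c$ with invertible squares $c_x\colon Fx\to Gx$ of boundary $(c,c')$. In both cases we call $c_x$ the \emph{pass} of $c$ at $x$.

An \emph{edge} is a constraint, possibly whiskered, and a \emph{path} is a string of edges. There are five \emph{relations} between paths:
\begin{gather*}
\pi\colon az;a;ua\to a;a\quad\text{on }(u,v,w,z),\qquad
\omega\colon l\to r\quad\text{on }(i,i),\\
\lambda\colon lv\to a;l\quad\text{on }(i,u,v),\qquad
\mu\colon rv\to a;ul\quad\text{on }(u,i,v),\\
\rho\colon r\to a;ur\quad\text{on }(u,v,i).
\end{gather*}
Each path starts at the left-bracketed composite of the listed 1-cells, which determines the arguments of its edges. The meaning of a relation depends on its edges.
\begin{itemize}
\item If all its edges are loose, it is an invertible globular square.
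\item If all its edges are tight, it is an equation between arrows. We count such equations among the data.
\item In the remaining case it has the form $Y\to a;Z$ with only $a$ tight. It is then an invertible square $Y\to Z$ with boundary $(a,\id)$.
\end{itemize}

A layer can be passed along any path $P$ occurring in a relation, one edge $e$ at a time. If the 2-cell lies among the arguments of the constraint $c$ in $e$, then $e_x$ is the pass of $c$, whiskered as in $e$. Otherwise $e_x$ is the switch of that 2-cell with $c$ when $c$ is loose, and the whisker of that 2-cell by the arrow $c$ when $c$ is tight. Composing these gives $P_x\colon Fx;P'\to P;Gx$ for a loose path $P\colon F\to G$, and $P_x\colon Fx\to Gx$ for a tight one.

\begin{definition}\label{def-objects}
A \emph{2-category}, \emph{dicategory}, or \emph{bicategory object} is a fibrant whiskered double category with the three constraints and five relations. The tight constraints are, respectively, $\{a,l,r\}$, $\{a\}$, or none. There are three families of axioms.
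\begin{description}
\item[(P) Passes] For a string $X$ of at most two layers, define $c_X$ by passing the layers in turn if $c$ is loose, and as the vertical composite of their passes if $c$ is tight. For the empty string, $c_\emptyset$ is $\id_c$ or $1_c$ respectively.

We require $c_1=c_\emptyset$, and $c_{x;y}=c_{(x,y)}$ for 2-cells in the same slot. If $X$ and $X'$ are the two orderings of 2-cells in different slots, then $c_X$ and $c_{X'}$ must be intertwined by the switches $FX\to FX'$ and $GX\to GX'$.
\item[(M) Modifications] For each layer $x$ and each relation $\Gamma\colon P\to Q$ other than $\omega$,
\begin{align}
(\Gamma;Gx)\circ P_x&=Q_x\circ(Fx;\Gamma') &&\text{if all edges are loose,}\label{eq-Mloose}\\
P_x&=Q_x&&\text{if all edges are tight,}\label{eq-Mtight}\\
(\Gamma;Gx)\circ Y_x&=Z_x\circ(a_x;\Gamma')&&\text{if }P=Y,\ Q=a;Z,\text{ and only $a$ is tight.}\label{eq-Mmixed}
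\end{align}
\item[(K) Cycles] In a bicategory object, eight cycles of globular squares compose to the identity. One is the associahedron on five 1-cells, whose steps are six instances of $\pi$ and three passes of $a$ at $a$. The other seven are in Table~\ref{tab-cycles}.

A dicategory object satisfies those seven with every edge $a$, whiskered or not, deleted from the strings. The steps $\pi$ are then dropped. A pass of $l$ or $r$ at $a$ becomes the inverse of the square $l[a]$ or $r[a]$, obtained by applying the operation to the arrow $a$. All other steps keep their names.

A 2-category object has no axioms (K).
\end{description}
Dropping fibrancy gives the \emph{not necessarily fibrant} versions.
\end{definition}

\begin{table}[ht]
\footnotesize
\[
\begin{array}{ll}
(i,i,u)& lu;l\st\lambda a;l;l\st p a;il;l\st\mu ru;l\st\omega\\[3pt]
(u,i,i)& r;r\st\rho a;ur;r\st\omega a;ul;r\st\mu ri;r\st p\\[3pt]
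(i,u,i)& li;r\st\lambda a;l;r\st p a;ir;l\st\rho r;l\st p\\[3pt]
(i,u,v,w)& (lv)w;a\st\lambda aw;lw;a\st\lambda aw;a;l;a\st p aw;a;ia;l\\
&\qquad\st\pi a;a;l\st\lambda a;l(vw)\st p\\[3pt]
(u,v,w,i)& r;a\st\rho a;(uv)r;a\st p a;a;u(vr)\st\pi ai;a;ua;u(vr)\\
&\qquad\st\rho ai;a;ur\st\rho ai;r\st p\\[3pt]
(u,i,v,w)& (rv)w;a\st\mu aw;(ul)w;a\st p aw;a;u(lw)\st\lambda aw;a;ua;ul\\
&\qquad\st\pi a;a;ul\st\mu a;r(vw)\st p\\[3pt]
(u,v,i,w)& rw;a\st\mu a;(uv)l;a\st p a;a;u(vl)\st\pi aw;a;ua;u(vl)\\
&\qquad\st\mu aw;a;u(rw)\st p aw;(ur)w;a\st\rho
\end{array}
\]
\caption{The cycles involving unitors. Each step is the named relation or a pass $p$, possibly whiskered or inverted. The last step returns to the first string.}\label{tab-cycles}
\end{table}

\subsection{Tight constraints are thin loose constraints}

Fix a whiskered double category, not necessarily fibrant. \emph{Mark} either $a$ alone or all of $a,l,r$. For each marked constraint fix a thin cell of that shape, natural in its arguments. In the next proposition we set aside the requirement that these cells be invertible.

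\begin{prop}\label{prop-compare}
Erasure is a bijection between the following.
\begin{enumerate}
\item[(i)] Data for a bicategory object whose marked constraints are the given thin cells, and in which every relation with only marked edges is canonical.
\item[(ii)] Data for a dicategory object (if only $a$ is marked) or a 2-category object (if all three are marked) whose tight constraints are the values of those cells.
\end{enumerate}
The data \textup{(i)} satisfy \textup{(P)}, \textup{(M)}, and \textup{(K)} if and only if the corresponding data \textup{(ii)} do.
\end{prop}

\begin{proof}
\emph{Data.} For marked $c$, the loose passes $Fx;c'\to c;Gx$ erase bijectively to the tight passes. If only $a$ is marked, the relations $Y\to a;Z$ erase bijectively to squares $Y\to Z$ with boundary $(|a|,\id)$. A canonical relation exists, uniquely, exactly when its two paths have equal values, and this equality is the tight relation. All other data are the same on both sides.

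\emph{Axioms.} Since erasure is injective, it is enough to erase each axiom of (i). The numbered rules are those of Lemma~\ref{lem-rules}.

(P) Nothing changes for unmarked $c$. For marked $c$, take the layers as the core. The square $\id_c\colon 1;c\to c;1$ erases to $1_{|c|}$ by definition. The pass at a string of two layers erases to the vertical composite of their tight passes by (3), and the switches erase to themselves by (2). So (P) holds on one side if and only if it holds on the other. We may now assume it, and then rule (4) applies to every pass.

(M) Suppose first that $\Gamma$ is canonical, and take the layer as the core. The two occurrences of $\Gamma$ in~\eqref{eq-Mloose} erase to identities by (2). Each step of $P_x$ or $Q_x$ is a whiskered pass or a switch, padded by thin cells. By (1), (2), and (4), it erases to the corresponding tight step. Thus~\eqref{eq-Mloose} erases to~\eqref{eq-Mtight}.

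Otherwise $\Gamma$ has the form $Y\to a;Z$, and~\eqref{eq-Mloose} reads
\[
(\Gamma;Gx)\circ Y_x=(a;Z_x)\circ\big((a_x;Z')\circ(Fx;\Gamma')\big).
\]
Take the layer and the unitor edge as the core. By (3), the first factor on the left erases to $\ol\Gamma;Gx$, and the last factor on the right erases to $\ol{a_x};\ol{\Gamma'}$. By (2), $a;Z_x$ erases to $Z_x$. The result is~\eqref{eq-Mmixed}.

(K) If every edge of a cycle is marked, then each step is canonical, by hypothesis or by (4). The cycle therefore composes to the identity, and (ii) has no corresponding axiom. This disposes of the associahedron, and of all eight cycles when $l$ and $r$ are marked.

It remains to treat Table~\ref{tab-cycles} when only $a$ is marked. In each string the unitor edges are adjacent, and we take them as the core. The steps $\pi$ erase to identities by (2). A pass of $l$ or $r$ at $a$ erases to $l[\,|a|\,]^{-1}$ or $r[\,|a|\,]^{-1}$ by (4). Every other step erases to the step of the same name by (1)--(3). This is the dicategory axiom.
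\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(a)} and \textup{(b)}]
Given a dicategory or 2-category object, mark its tight constraints. Lemma~\ref{lem-lift}, applied to the universal arguments, lifts them to invertible thin cells. Proposition~\ref{prop-compare} then gives a bicategory object on the same whiskered double category. This proves (b).

If we began with a 2-category object, apply the proposition to the resulting bicategory object in the other direction, with only $a$ marked. This is allowed because $\pi$ is canonical. It yields a dicategory object and proves (a).
\end{proof}

\subsection{Category objects in 2-categories give bicategory objects}\label{sec-quintets}

A \emph{category object} $E$ in $\Nwk$ \cite[Definition~2.11]{DH} has the following data:
\begin{itemize}
\item 2-categories $E_0,E_1$ and strict 2-functors $s,t\colon E_1\to E_0$, $i\colon E_0\to E_1$, and $m\colon E_1\times_{E_0}E_1\to E_1$, with the usual source and target equations;
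\item pseudonatural adjoint equivalences $a,l,r$;
\item invertible modifications $\pi,\omega,\lambda,\mu,\rho$ of the shapes above.
\end{itemize}
The transformations and modifications are sent to identities by $s$ and $t$.\footnote{We read this condition as covering the inverse equivalences, units, and counits. The invertibility of the constraints in \cite[Theorem~3.9]{DH} depends on that reading.} The axioms are the eight cycles of (K). In them, a pass is a switch of the Gray category $\Nwk$, that is, a pseudonaturality 2-morphism $c_x\colon Fx;c'\Rightarrow c;Gx$.

Let $B_0$ and $B_1$ be the underlying categories of $E_0$ and $E_1$. The objects of $B_2$ are the 1-morphisms $x$ of $E_1$ with $sx$ and $tx$ identities. A morphism $x\to y$ with boundary $(\varphi,\psi)$ is a 2-morphism $\sigma\colon x;\psi\Rightarrow\varphi;y$ with $s\sigma$ and $t\sigma$ identities. These are the cells specified in \cite[Theorem~3.9]{DH}, and the squares are among Ehresmann's quintets~\cite{E}.

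\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(c)}]
\emph{Data.} Pasting in $E_1$ makes $(B_1,B_2)$ a strict double category. Define the whiskers by $m(-,\id)$ and $m(\id,-)$. Since $m$ is a 2-functor, the whiskers are strict and both sides of the switch equal $m(x,y)$, on 2-cells and on squares. So $B$ is a whiskered double category in which all the 2-data are identities.

Each constraint $c$ of $E$ gives a functor to $B_2$, which sends $u$ to the component $c[u]$ and an arrow $\varphi$ to $c_\varphi^{-1}$. Its passes are the 2-morphisms $c_x$. For a square $\sigma\colon x;\psi\Rightarrow\varphi;y$, pseudonaturality gives the following equation of 2-morphisms in $E_1$:
\[
(c;G\sigma)\circ(c_x;G\psi)\circ(Fx;c_\psi)=(c_\varphi;Gy)\circ(F\varphi;c_y)\circ(F\sigma;c).
\]
Moving $c_\psi$ and $c_\varphi$ to the opposite sides shows that the passes are natural in $\sigma$.

In the same way, the modification axiom at an arrow $\varphi$ says that the components of a modification form a natural family of globular squares. This provides the five relations. Applied to the units and counits, it also shows that $a,l,r$ are invertible.

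\emph{Axioms.} Globular squares of $B$ are 2-morphisms of $E_1$, with the same compositions, so the axioms can be read in $E_1$. There (P) says that $c_x$ respects identities and composites; its switch clause uses $(x,1);(1,y)=(x,y)=(1,y);(x,1)$. The family (M) is the modification axiom at a layer, and (K) is assumed.
\end{proof}

\begin{cor}\label{cor-strict}
If $a$ is a strictly invertible strict transformation and $\pi$ is an identity, then $B$ is a not necessarily fibrant dicategory object. If $l$ and $r$ are also strict and strictly invertible, and all five relations are identities, then $B$ is a not necessarily fibrant 2-category object.
\end{cor}

\begin{proof}
Such a constraint $c$ is naturally thin in $B$, with value $c$: take $\tau_c$ to be the identity 2-morphism of $c$. The canonical squares between paths of such constraints are then identity 2-morphisms. Apply Proposition~\ref{prop-compare}.
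\end{proof}

\begin{remark}\label{rem-hyp}
Corollaries 3.10 and 3.11 of~\cite{DH} put no condition on the relations, but the construction described there needs one. Let $E_0$ be terminal. Let $E_1$ have one object, the group $\mathbb Z/2$ as its 1-morphisms, and exactly one 2-morphism between any two 1-morphisms. Take $m$ to be addition, $a$ to be the nonzero element, and $l=r=0$. The five relations exist uniquely, every axiom holds, and the constraints are strict and strictly invertible. Yet the tight pentagon equation reads $3a=2a$, which is false.

Our hypothesis loses no case in which the construction works. Suppose that the induced data satisfy the stricter axioms. By Proposition~\ref{prop-compare}, the relations in question can then be replaced by identities, giving a category object with the same induced data.
\end{remark}

\section{Tricategories}\label{sec-tricat}

\subsection{The definition}

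A \emph{tricategory} in the sense of \cite[Definition~4.1]{DH} has sets of 0-, 1-, 2-, and 3-cells, with sources and targets. It has the operations $i$, $uv$, $1_u$, $x;y$, $xv$, $uy$, and invertible 2-cells $a,l,r$. It has an invertible 3-cell for each of the eighteen kinds of structural square in a bicategory object. Finally, it has identities and composites of 3-cells, and four operations $\gamma;y$, $x;\gamma$, $\gamma v$, $u\gamma$ on a 3-cell $\gamma$. Its axioms fall into four families.
\begin{enumerate}
\item[(T1)] The diagrams in the definition of a bicategory object commute.
\item[(T2)] The 2-cells and 3-cells form a category.
\item[(T3)] The four operations preserve identities and composites of 3-cells, and the two ways of building $\gamma;\delta$ from the first two agree.
\item[(T4)] The structural 3-cells are natural in each of their 2-cell arguments.
\end{enumerate}

\subsection{Bicategory objects in $\CAT$ restrict to tricategories}

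\begin{proof}[Proof of Theorem~\ref{thm-main}\textup{(d)}]
Replace $C_0$ and $C_1$ by their sets of objects, and $C_2$ by its subcategory of globular squares. Each operation restricts, because the boundary of its output is computed from the boundaries of its inputs. The structural squares, including those that witness the invertibility of $a,l,r$, are globular and so also restrict.

We obtain a bicategory object with discrete $C_0$ and $C_1$, and its axioms are (T1). The statement that $C_2$ is a category is (T2). The statement that vertical composition and the whiskers are functors gives (T3). Naturality of the structural squares, with all arguments but one held fixed, is (T4).
\end{proof}

\appendix
\section*{Appendix. Correspondence with the original labels}

Table~\ref{tab-labels} locates every datum and axiom of the three definitions of~\cite{DH} in Sections~\ref{sec-erasure} and~\ref{sec-defs}. Some structural isomorphisms point the other way in~\cite{DH}, which makes no difference. Counting reflected variants, a bicategory object has $15$ axioms for its whiskered double category, $13$ in (P), $10$ in (M), and $8$ in (K). These are the $46$ axioms of~\cite{DH}.

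\begin{table}[ht]
\small
\begin{tabular}{llll}
 & 2-category (F) & dicategory (D) & bicategory (B)\\ \hline
whiskered double category & \multicolumn{3}{l}{1-1 to 1-6, 2-1 to 2-8, and 3-1 to 3-8 in all three}\\
$a$ & 2-12 & 2-12 & 1-9\\
$l,r$ & 2-15, 2-16 & 1-7, 1-8 & 1-7, 1-8\\
passes & \multicolumn{3}{l}{2-9 to 2-11, 2-13, and 2-14 in all three}\\
$\pi$ & 3-17 & 3-17 & 2-12\\
$\omega$ & 3-23 & 2-15 & 2-15\\
$\lambda,\rho,\mu$ & 3-24, 3-25 & 2-16 to 2-18 & 2-16 to 2-18\\
(P) & \multicolumn{3}{l}{3-9 to 3-14, 3-18, and 3-19 in all three}\\
(M) & \multicolumn{3}{l}{3-15, 3-16, and 3-20 to 3-22 in all three}\\
(K), associahedron & none & none & 3-17\\
(K), Table~\ref{tab-cycles} & none & 3-23 to 3-26 & 3-23 to 3-26
\end{tabular}
\medskip
\caption{Labels in~\cite{DH}, to be prefixed by F, D, or B.}\label{tab-labels}
\end{table}

For a category object, the constraints are [C2-1]--[C2-3], the relations are [C3-1]--[C3-5], and the cycles are [C4-1]--[C4-5]. For a tricategory, the axioms [T2-$n$] divide as follows: (T1) is $n=1,\dots,26$; (T2) is $n=27,28$; (T3) is $n=29,31,32,35,38$; and (T4) is $n=30,33,34,36,37,39,40,41$.

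\end{document}
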